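\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{microtype}

\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\scal}{\mathrm{sc}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
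\newcommand{\tp}{\mathsf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\bl}{\mathbf l}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}

\title{Linear Spectral Statistics for Entrywise-Transformed Spiked Wigner
Matrices via the Matching Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the central limit theorem of Chan
and Lee for analytic linear spectral statistics of entrywise-transformed
spiked Wigner matrices.  The hypotheses, centering, and covariance are theirs.
The characteristic polynomial is written as a product of three factors.  The
first is a weighted matching polynomial, the second is an orthogonal series
over disjoint cycles, and the third is the perturbation determinant of the
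mean.  One deterministic estimate on a tree of self-avoiding paths controls
all three.  The bulk theorem then follows from the argument principle, and the
full-trace statements follow from Rouch\'e's theorem.  The proof uses no local
law, no moment matching, no bound on the norm of a random matrix, and no
earlier central limit theorem for eigenvalues.  It also shows that the balance
condition on the spike can be weakened to $\sum_ix_i=o(N^{1/4})$, and it
identifies the extra bias at the scale $N^{1/4}$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Model and contribution}

This paper concerns the linear spectral statistics (LSS) $\Tr\varphi(M_N^f)$
of the real symmetric matrix with zero diagonal and entries
\[
 M_N^f(i,j)=N^{-1/2}f\bigl(\zeta_{ij}+\sqrt{\lambda N}\,x_ix_j\bigr),
 \qquad i<j.
\]
The $\zeta_{ij}$ are independent with a common law $\nu$, the unit vector $x$
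is delocalized, and the transform $f$ need not be continuous.  Chan and
Lee~\cite{ChanLee} proved a central limit theorem (CLT) for these statistics,
with analytic $\varphi$, under conditions on the moments of $f(\zeta+s)$ for
small $s$.  Three features separate the problem from the classical one.  The
entries have different laws and only four moments.  Their variances are not
constant.  Their mean matrix has rank one only up to an error that is small in
Hilbert--Schmidt norm.

The proof in \cite{ChanLee} reduces the model to known theorems.  It replaces
the entries by bounded variables with the same four moments, rescales the
variance matrix to be stochastic, and adds a small diagonal.  It then applies
the CLT of Li and Xu~\cite{LiXu} and undoes each modification.  Along the way
it uses the vector Dyson equation, local laws such as those of \cite{AEK}, a
triangular-array form of the Bai--Yin theorem~\cite{BaiYin}, and two Lindeberg
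replacement arguments.

We work directly with the characteristic polynomial and need none of these
steps.  An entry of a symmetric matrix occurs at most twice in a term of the
determinant, so the second moment of the determinant involves only the four
moments that are available.  Our contributions are:
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item a complete proof of the bulk theorem of \cite{ChanLee} and of its two
full-trace forms that quotes no result of random matrix theory;
\item a limit theorem for the characteristic polynomial off $[-2,2]$ in the
presence of a weak variance profile and a nonzero mean; and
\item an extension to spikes with $\sum_ix_i$ of order $N^{1/4}$.
\end{enumerate}

\subsection{Main result in informal form}

Let $H=M_N^f-\E M_N^f$ and $\mu_N(z)=\E\det(z-H)$.  For $z\notin[-2,2]$ write
$z=g+g^{-1}$ with $|g|<1$.  We show that
\begin{equation}\label{eq:informal}
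 \frac{\det(z-M_N^f)}{\mu_N(z)}
 \ \Longrightarrow\
 (1-\theta g)\,e^{\theta g}\,
 \exp\Bigl(X(z)-\tfrac12\E X(z)^2\Bigr),
\end{equation}
where $\theta$ is the effective spike strength and $X$ is an explicit Gaussian
power series in $g$.  We also compute $\mu_N'/\mu_N$ up to $o(1)$.  The
logarithmic derivative of \eqref{eq:informal} gives the LSS theorem, with its
mean and covariance.  The right side has no zero if $|\theta|\le1$, and it has
the single zero $z=\theta+\theta^{-1}$ if $|\theta|>1$.  This gives spectral
confinement and the outlier.

\subsection{Related works}

\paragraph*{Position of the present result.}
Theorem~\ref{thm:bulk} and Corollary~\ref{cor:full} are due to Chan and
Lee~\cite{ChanLee}, whose proof is the only earlier one that we know.  The
closest work in method is that of Koehler and Leung~\cite{KoehlerLeung}.  For
Wigner matrices with centered i.i.d.\ entries and four moments, they sum over
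matchings to obtain a centered cycle expansion.  They prove that the
characteristic polynomial, divided by its mean, converges to a Wick
exponential, and they deduce confinement and an LSS theorem.  They treat
$\alpha$-determinants as well.  In particular, the case $\lambda=0$ of
\eqref{eq:informal} is theirs, and so is the plan of
Appendix~\ref{app:cycles} in that case.  In their setting $\mu_N$ is a Hermite
polynomial, and their theorem does not apply to $M_N^f$ when $\lambda>0$.  What
we add is Lemma~\ref{lem:tree}, which takes the place of the Hermite
identities for unequal variances; the profile term in the Riccati equation
\eqref{eq:riccati}, whose flat case is classical and is used in
\cite{KoehlerLeung}; and Lemma~\ref{lem:insertion}, which handles the mean.

\paragraph*{Characteristic polynomials outside the spectrum.}
Bordenave--Chafa\"i--Garc\'ia-Zelada~\cite{BCG} excluded outliers of
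non-Hermitian i.i.d.\ matrices by proving that the reciprocal characteristic
polynomial has a zero-free limit.  They observed that an LSS theorem follows,
and we use their device of truncating the entries only inside finitely many
orthogonal coefficients.  Fran\c cois--Garc\'ia-Zelada~\cite{FG} treated the
elliptic Ginibre ensemble, including the GUE, and Han~\cite{Han} applied the
approach to finite-rank perturbations of non-Hermitian matrices.
Mohanty--Rajaraman~\cite{MR} obtained nonasymptotic eigenvalue bounds from
second moments of determinants.

\paragraph*{Matching polynomials and cycle counts.}
The vertex recursion and the bound on the zeros of a matching polynomial are
due to Heilmann--Lieb~\cite{HL}, who also proved identities involving sums of
squares over self-avoiding paths.  The relations with characteristic
polynomials go back to Godsil--Gutman~\cite{GG1,GG2}, and the path tree to
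Godsil~\cite{Godsil}.  Lemma~\ref{lem:tree} combines this tree with the
exponential weights of Combes--Thomas~\cite{CT}.  Weighted matching
polynomials and path trees also occur in the work of Han--Song~\cite{HanSong}
on limiting spectral measures with variance profiles.  Gaussian limits for
weighted cycle counts, as in Lemma~\ref{lem:wick}, appear already in
Aizenman--Lebowitz--Ruelle~\cite{ALR}.

\paragraph*{Classical and spiked LSS.}
For the CLT for Wigner matrices, see Bai--Yao~\cite{BaiYao} and
Lytova--Pastur~\cite{LP}.  Chung--Lee~\cite{ChungLee} studied LSS of spiked
Wigner matrices, also after a score transform, for weak detection.  Locating
an outlier through a perturbation determinant is standard; see
Benaych-Georges--Nadakuditi~\cite{BGN}.  A fuller account of transformed
spiked models is given in \cite{ChanLee}.

\subsection{Organization of the paper}

Section~\ref{sec:model} states the hypotheses and Section~\ref{sec:results}
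the results.  Section~\ref{sec:architecture} outlines the proof, and
Section~\ref{sec:discussion} comments on its scope.  The proof itself occupies
three appendices, one for each factor of the characteristic polynomial.
Appendix~\ref{app:matching} treats the matching polynomial and
Appendix~\ref{app:cycles} the cycle series.  Appendix~\ref{app:mean} treats
the mean and deduces the LSS theorems.

\section{Model and Assumptions}\label{sec:model}

\subsection{Model and profile-admissibility}

Let $\zeta$ and $\zeta_{ij}$, $1\le i<j\le N$, be independent real random
variables with a law $\nu$ of mean zero and variance one.  Fix $\lambda\ge0$
and a Borel function $f:\R\to\R$.  The symmetric matrix $M=M_N^f$ is given by
\[
 M_{ii}=0,\qquad
 M_{ij}=N^{-1/2}f(\zeta_{ij}+s_{ij})\quad(i<j),\qquad
 s_{ij}=\sqrt{\lambda N}\,x_ix_j.
\]
Put $Y_s=f(\zeta+s)-\E f(\zeta+s)$.  The following hypotheses are those of
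\cite{ChanLee}.

\begin{condition}[Profile-admissibility]\label{cond:W}
There are real numbers $a_1,b_1,b_2$ for which the following hold, with
$s\to0$ in (W2)--(W4).
\begin{enumerate}[label=(W\arabic*),leftmargin=3.5em]
\item $f\in L^4(\nu)$, $\E f(\zeta)=0$, and $\E f(\zeta)^2=1$.
\item $\E f(\zeta+s)=a_1s+o(s)$.
\item $\E f(\zeta+s)^2=1+b_1s+b_2s^2+o(s^2)$.
\item $\E Y_s^4-3(\E Y_s^2)^2\to\E f(\zeta)^4-3$.
\item $\displaystyle\lim_{R\to\infty}\limsup_{\delta\downarrow0}
 \sup_{|s|\le\delta}\E\bigl[Y_s^4\one_{\{|Y_s|>R\}}\bigr]=0$.
\end{enumerate}
\end{condition}

\begin{assumption}[Delocalization and balance]\label{ass:spike}
The spike $x\in\R^N$ is deterministic, with $\norm x_2=1$ and
$\norm x_\infty=o(N^{-1/4})$.  It is balanced in the sense that
$\sum_ix_i=O(N^\epsilon)$ for every $\epsilon>0$.
\end{assumption}

\subsection{Deterministic parameters and matrix-scale data}

The limit depends on three numbers,
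\begin{equation}\label{eq:parameters}
 \theta=\sqrt\lambda\,a_1,\qquad
 \beta=\lambda(b_2-a_1^2),\qquad
 \kappa=\E f(\zeta)^4-3.
\end{equation}
In \cite{ChanLee} they are written $\theta_{f,\nu}$,
$\lambda\beta_2^{f,\nu}$, and $\kappa_4^{f,\nu}$.  Set
\[
 A=\E M,\qquad H=M-A,\qquad \xi_{ij}=\sqrt N H_{ij},\qquad
 S_{ij}=\E H_{ij}^2,\qquad \Delta_{ij}=S_{ij}-N^{-1}.
\]
The hypotheses enter the proof only through the following properties, which
are checked in Lemma~\ref{lem:data}.
\begin{enumerate}[label=(D\arabic*),leftmargin=3.5em]
\item Uniformly in $i\ne j$, we have $\E\xi_{ij}^2\to1$,
$\E\xi_{ij}^4\to\kappa+3$, and
$\E[\xi_{ij}^4\one_{\{|\xi_{ij}|>\log N\}}]\to0$.
\item The variances satisfy
\[
 \delta_N:=\max_i\Bigl|\sum_jS_{ij}-1\Bigr|=o(N^{-1/2}),\qquad
 \sum_{i\ne j}|\Delta_{ij}|=O(N^{1/2}),\qquad
 \sum_{i\ne j}\Delta_{ij}\to\beta.
\]
\item The matrix $A$ has zero diagonal, and
$\norm{A-\theta xx^\tp}_\HS\to0$.
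\end{enumerate}

\section{Bulk Contours and Main Results}\label{sec:results}

\subsection{Semicircle conventions and admissible contours}

Let $\rho_\scal$ be the semicircle law on $[-2,2]$, and put
\[
 m(z)=\int\frac{\dd\rho_\scal(t)}{t-z},\qquad g(z)=-m(z).
\]
The function $g$ maps $\Omega=(\mathbb C\cup\{\infty\})\setminus[-2,2]$
conformally onto the unit disk, and
\begin{equation}\label{eq:g}
 z=g+g^{-1},\qquad g'=-\frac{g^2}{1-g^2},\qquad g(\infty)=0.
\end{equation}
For $0<r<1$ let $K_r=\{z\in\Omega:|g(z)|\le r\}$.  This compact set is the
closed exterior of an ellipse, and the ellipse shrinks to $[-2,2]$ as
$r\uparrow1$.

Let $\Gamma$ be a counterclockwise simple closed contour with interior
$D_\Gamma$.  We call $\Gamma$ \emph{admissible} if $[-2,2]\subset D_\Gamma$
and, when $|\theta|>1$, the point $\rho_\theta=\theta+\theta^{-1}$ is not in
$\overline{D_\Gamma}$.  The function $1+\theta m=1-\theta g$ vanishes in
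$\Omega$ only when $|\theta|>1$, and then only at $\rho_\theta$.  Hence it has
no zero on an admissible contour, and admissibility is equivalent to
conditions (G1)--(G4) of \cite{ChanLee}.

The bulk statistic is the sum over the enclosed eigenvalues,
\[
 \mathcal L_M^\Gamma(\varphi)
 =\sum_{j:\,\lambda_j(M)\in D_\Gamma}\varphi(\lambda_j(M)).
\]
Its order-one centering is
$m_{\varphi,\Gamma}=\frac1{2\pi\ii}\oint_\Gamma\varphi(z)\mathfrak b(z)\,\dd z$,
where
\begin{equation}\label{eq:bias}
 \mathfrak b
 =-m'm^3\Bigl(\frac1{1-m^2}+\kappa\Bigr)+\frac{m^3}{1-m^2}
 +\frac{\theta m'}{1+\theta m}-\theta m'-\frac{\beta m^3}{1-m^2}.
\end{equation}
The first two terms give the homogeneous bias of \cite{ChanLee}.  The other
three give, in order, the rank-one response, the zero-diagonal correction
(after integration by parts), and the quadratic variance-profile response.
The covariance is
\begin{align}
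 \mathcal V_\kappa^\Gamma(\varphi,\psi)
 &=\frac1{(2\pi\ii)^2}\oint_\Gamma\oint_\Gamma
 \varphi(z_1)\psi(z_2)\mathcal K(z_1,z_2)\,\dd z_1\,\dd z_2,\notag\\
 \mathcal K(z_1,z_2)
 &=2m'(z_1)m'(z_2)
 \Bigl\{\frac1{(1-m(z_1)m(z_2))^2}-1+\kappa\,m(z_1)m(z_2)\Bigr\}.
 \label{eq:kernel}
\end{align}

\subsection{Bulk theorem and full-trace consequences}

\begin{theorem}[Bulk LSS; Chan--Lee]\label{thm:bulk}
Suppose that Condition~\ref{cond:W} and Assumption~\ref{ass:spike} hold and
that $\Gamma$ is admissible.  If $\varphi_1,\ldots,\varphi_k$ are analytic
near $\overline{D_\Gamma}$ and real on the real axis, then
\begin{equation}\label{eq:clt}
 \Bigl(\mathcal L_M^\Gamma(\varphi_j)
 -N\int\varphi_j\,\dd\rho_\scal-m_{\varphi_j,\Gamma}\Bigr)_{j=1}^k
 \ \Longrightarrow\ (G_{\varphi_j})_{j=1}^k,
\end{equation}
a centered Gaussian vector with
$\Cov(G_\varphi,G_\psi)=\mathcal V_\kappa^\Gamma(\varphi,\psi)$.
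\end{theorem}

In the next statement each test function is extended to a Borel function on
$\R$ in an arbitrary way.

\begin{corollary}[Full trace; Chan--Lee]\label{cor:full}
Keep the hypotheses of Theorem~\ref{thm:bulk}.
\begin{enumerate}[label=(\roman*)]
\item If $|\theta|\le1$, then $\Tr\varphi_j(M)=\mathcal L_M^\Gamma(\varphi_j)$
with probability $1-o(1)$.
\item If $|\theta|>1$, then with probability $1-o(1)$ exactly one eigenvalue
of $M$ lies outside $D_\Gamma$, and it tends to $\rho_\theta$ in probability.
If the $\varphi_j$ are also real analytic near $\rho_\theta$, then
\eqref{eq:clt} holds with $\Tr\varphi_j(M)-\varphi_j(\rho_\theta)$ in place of
$\mathcal L_M^\Gamma(\varphi_j)$.
\end{enumerate}
\end{corollary}

\begin{corollary}[Weaker balance]\label{cor:balance}
Replace the balance condition in Assumption~\ref{ass:spike} by
\begin{equation}\label{eq:tau}
 N^{-1/2}\Bigl(\sum_ix_i\Bigr)^2\longrightarrow\tau\in[0,\infty).
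\end{equation}
Then Theorem~\ref{thm:bulk} and Corollary~\ref{cor:full} hold with
$\beta=\lambda(b_2-a_1^2)+\sqrt\lambda\,b_1\tau$.
\end{corollary}

\subsection{The three factors of the characteristic polynomial}

Write
\begin{equation}\label{eq:factors}
 \det(z-M)=\mu_N(z)\,F_N(z)\,Q_N(z),
\end{equation}
where
\[
 \mu_N(z)=\E\det(z-H),\qquad
 F_N(z)=\frac{\det(z-H)}{\mu_N(z)},\qquad
 Q_N(z)=\frac{\det(z-M)}{\det(z-H)}.
\]
Both ratios equal one at $z=\infty$.  Let $X_2,X_3,\ldots$ be independent
centered real Gaussian variables with variances
\[
 \sigma_2^2=1+\frac\kappa2,\qquad \sigma_\ell^2=\frac2\ell\quad(\ell\ge3),
\]
and define
\begin{equation}\label{eq:F}
 X(z)=\sum_{\ell\ge2}X_\ell\,g(z)^\ell,\qquad
 F(z)=\exp\Bigl(X(z)-\frac12\sum_{\ell\ge2}\sigma_\ell^2g(z)^{2\ell}\Bigr).
\end{equation}
Since $\sum_\ell r^\ell\E|X_\ell|<\infty$ for $r<1$, the function $F$ is
almost surely holomorphic and zero-free on $\Omega$.

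\begin{theorem}[Limits of the three factors]\label{thm:factors}
Assume (D1)--(D3), and fix $0<r<1$.
\begin{enumerate}[label=(\roman*)]
\item For large $N$ the polynomial $\mu_N$ has no zero in $K_r$.  Locally
uniformly on $\mathbb C\setminus[-2,2]$,
\[
 \frac{\mu_N'}{\mu_N}-Ng\longrightarrow\frac{gg'}{1-g^2}-\beta gg'.
\]
\item $F_N\Rightarrow F$ in $C(K_r)$ with the supremum norm.
\item $\sup_{K_r}|Q_N-(1-\theta g)e^{\theta g}|\to0$ in probability.
\end{enumerate}
\end{theorem}

\subsection{Checks for low-degree test functions}

At infinity, $\mathfrak b(z)=(-1+\beta+\theta^2)z^{-3}+O(z^{-4})$.  So the
full-trace centering vanishes for $\varphi=1$ and $\varphi(t)=t$, as it must.
For $\varphi(t)=t^2$ it agrees with
\[
 \E\Tr M^2=\sum_{i\ne j}S_{ij}+\norm A_\HS^2=N-1+\beta+\theta^2+o(1).
\]
The limiting fluctuation of $\Tr M^2$ is $-2X_2$, whose variance $4+2\kappa$
is the limit of $4\sum_{i<j}\Var(H_{ij}^2)$.

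\section{Proof Architecture}\label{sec:architecture}

In the permutation expansion of $\det(z-H)$, the only cycles with nonzero mean
are the fixed points and the transpositions.  Center the transpositions and
sum over everything that is deterministic.  The result is a sum, over families
of disjoint cycles, of a centered random weight times the matching polynomial
of the unused vertices.  Distinct families have distinct edge sets, so the
terms are orthogonal.

The size of this series is therefore a deterministic question about deleting
vertices from a matching polynomial.  Lemma~\ref{lem:tree} answers it.
Deleting a bounded number $k$ of vertices multiplies $\mu_N$ by
$g^k+o(N^{-1/2})$, and large deletions have exponentially small total weight.
The first fact and the vertex recursion give part (i) of
Theorem~\ref{thm:factors}.  The second reduces part (ii) to finitely many
cycle counts, whose moments are found by counting vertices.  The same
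expansion for a cofactor contains one open path, which costs a factor $N^{-1}$
in mean square.  This gives part (iii).

Besides textbook facts on weak convergence and holomorphic functions, we quote
only two identities for Gaussian Wick products.  They are stated in
Subsection~\ref{subsec:wick}.

\section{Discussion and Further Directions}\label{sec:discussion}

\paragraph*{The linear variance-profile channel.}
Chan and Lee propose removing the balance condition
\cite[Section~5.1]{ChanLee}.  Corollary~\ref{cor:balance} does so up to the
first scale at which the centering changes.  If $\lambda b_1\ne0$, it shows
that $o(N^{1/4})$ cannot be replaced by $O(N^{1/4})$ while keeping the
original centering.  We do not treat larger imbalance.

\paragraph*{Other arrays and other observables.}
The proof applies to every real symmetric zero-diagonal matrix with
independent upper-triangular entries that satisfies (D1)--(D3) for some unit
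vector $x$.  The entries need not come from a common transform.  On the other
hand, all estimates are made at a fixed distance from $[-2,2]$.  As in
\cite{ChanLee}, nonanalytic test functions and edge fluctuations are not
covered.

\appendix

\section{Shifted Data and the Matching Polynomial}\label{app:matching}

Throughout the appendices $N$ is sufficiently large.  Constants may depend on
$r$, but not on $N$, on $z\in K_r$, or on subsets of $[N]=\{1,\ldots,N\}$.
Complements are taken in $[N]$.

\subsection{Spike-generated profile estimates}

\begin{lemma}[Matrix-scale data]\label{lem:data}
Condition~\ref{cond:W} and Assumption~\ref{ass:spike} imply (D1)--(D3).  The
same is true under \eqref{eq:tau}, with the value of $\beta$ in
Corollary~\ref{cor:balance}.
\end{lemma}

\begin{proof}
Balance implies \eqref{eq:tau} with $\tau=0$, so we assume \eqref{eq:tau}.  We
have $\max|s_{ij}|\le\sqrt{\lambda N}\norm x_\infty^2\to0$ and
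$\sum_ix_i^4\to0$.  Since $\xi_{ij}$ has the law of $Y_{s_{ij}}$, (D1) follows
from (W1)--(W5).  By (W2), $A_{ij}=(\theta+o(1))x_ix_j$ uniformly in $i\ne j$,
which gives (D3).  By (W2) and (W3), again uniformly in $i\ne j$,
\[
 \Delta_{ij}=b_1\sqrt{\lambda/N}\,x_ix_j
 +\bigl(\lambda(b_2-a_1^2)+o(1)\bigr)x_i^2x_j^2.
\]
Summing over $j\ne i$ gives
$\delta_N=O(N^{-1}+N^{-1/4}\norm x_\infty+\norm x_\infty^2)=o(N^{-1/2})$.  The
bound $\norm x_1^2\le N$ gives $\sum_{i\ne j}|\Delta_{ij}|=O(N^{1/2})$.
Finally,
$\sum_{i\ne j}\Delta_{ij}\to\sqrt\lambda\,b_1\tau+\lambda(b_2-a_1^2)$.
\end{proof}

\subsection{The path-tree estimate}

For $U\subset[N]$, the weighted matching polynomial is
\[
 \mu(U)=\sum_{\mathfrak m}z^{|U|-2|\mathfrak m|}
 \prod_{\{i,j\}\in\mathfrak m}(-S_{ij}),\qquad \mu(\varnothing)=1,
\]
where $\mathfrak m$ runs over the sets of pairwise disjoint edges in $U$.
Taking expectations in the permutation expansion of the determinant shows that
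$\mu_N=\mu([N])$.  Sorting the matchings by the partner, if any, of a vertex
$i\in U$ gives
\begin{equation}\label{eq:recursion}
 \mu(U)=z\,\mu(U\setminus\{i\})
 -\sum_{j\in U\setminus\{i\}}S_{ij}\,\mu(U\setminus\{i,j\}).
\end{equation}

\begin{lemma}[Deleting vertices]\label{lem:tree}
Fix $0<r<1$.  There are $t>1$ and $C<\infty$ such that, for all finite
$z\in K_r$ and all $U\subset[N]$, we have $\mu(U)\ne0$ and
\begin{equation}\label{eq:large-deletions}
 \sum_{T\subset U}|T|!\,(t/N)^{|T|}\,|\mu(U\setminus T)|^2\le C|\mu(U)|^2.
\end{equation}
Moreover, for each fixed $n$, uniformly in such $z$ and in $|T|\le n$,
\begin{equation}\label{eq:small-deletions}
 \mu(T^c)/\mu_N=g^{|T|}+o(N^{-1/2}).
\end{equation}
\end{lemma}

\begin{proof}
Fix $i\in U$.  Consider the self-avoiding paths $P=(i_1,\ldots,i_k)$ in $U$
with $i_1=i$.  They form a tree with root $(i)$, in which the children of $P$
are the extensions $Pj$, $j\in U\setminus P$.  Put
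$S_P=S_{i_1i_2}\cdots S_{i_{k-1}i_k}$.  On functions on this tree, with the
$\ell^2$ norm, define $L$ by
\[
 (Lu)(Pj)=\sqrt{S_{i_kj}}\,u(P),\qquad (Lu)((i))=0.
\]
Then $\norm{Lu}^2\le(1+\delta_N)\norm u^2$, so the symmetric matrix $L+L^\tp$
has norm at most $2+o(1)$.  Let $d=\dist(K_r,[-2,2])$ and $t=1+d/16$.  For
$\eta\in\{1,t\}$, the matrix
\[
 J_\eta=z-\eta L-\eta^{-1}L^\tp
\]
differs from $z-L-L^\tp$ by at most $d/4$ in norm.  Hence
$\norm{J_\eta^{-1}}_\op\le2/d$.

Let $u_\eta(P)=\eta^{k-1}\sqrt{S_P}\,\mu(U\setminus P)$.  By
\eqref{eq:recursion} at the vertex $i_k$,
\[
 (zu_\eta-\eta^{-1}L^\tp u_\eta)(P)
 =\eta^{k-1}\sqrt{S_P}\,\mu(U\setminus\{i_1,\ldots,i_{k-1}\}).
\]
The right side is $\eta(Lu_\eta)(P)$ if $k\ge2$, and it is $\mu(U)$ if $k=1$.
Thus, with $\mathbf e$ the indicator of the root,
\begin{equation}\label{eq:tree-equation}
 J_\eta u_\eta=\mu(U)\,\mathbf e.
\end{equation}
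The value of $u_\eta$ at the root is $\mu(U\setminus\{i\})$, and $J_\eta$ is
invertible.  So $\mu(U)\ne0$ by induction on $|U|$.

Take $\eta=t$.  By (D1), every off-diagonal entry of $S$ is at least $1/(tN)$.
Therefore
\[
 \sum_P(t/N)^{k-1}|\mu(U\setminus P)|^2\le\norm{u_t}^2\le4d^{-2}|\mu(U)|^2.
\]
Multiply by $t/N$ and sum over $i\in U$.  Each nonempty $T\subset U$ is the
vertex set of $|T|!$ paths, so \eqref{eq:large-deletions} follows.

Now take $\eta=1$, suppose that $|U^c|\le n$, and let $v(P)=\sqrt{S_P}\,g^k$.
Since $z=g+g^{-1}$,
\[
 (J_1v-\mathbf e)(P)
 =\sqrt{S_P}\,g^{k+1}\Bigl(1-\sum_{j\in U\setminus P}S_{i_kj}\Bigr).
\]
The weights $S_P$ of the paths with $k$ vertices sum to at most
$(1+\delta_N)^k$.  Hence, by (D2),
\[
 \norm{J_1v-\mathbf e}^2
 \le\sum_{k\ge1}(1+\delta_N)^kr^{2k}\Bigl(\delta_N+\frac{2(n+k)}N\Bigr)^2
 =o(N^{-1}).
\]
Comparing with \eqref{eq:tree-equation} gives
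$\norm{u_1/\mu(U)-v}=o(N^{-1/2})$.  At the root this reads
$\mu(U\setminus\{i\})/\mu(U)=g+o(N^{-1/2})$.  Deleting the vertices of $T$ one
at a time proves \eqref{eq:small-deletions}.
\end{proof}

\subsection{The variance-profile response}

\begin{proof}[Proof of Theorem~\ref{thm:factors}(i)]
The absence of zeros is part of Lemma~\ref{lem:tree}.  From the definition,
$\mu_N'=\sum_i\mu(\{i\}^c)$ and $\mu_N''=\sum_{i\ne j}\mu(\{i,j\}^c)$.  Sum
\eqref{eq:recursion} over $i$, with $U=[N]$, to obtain
\[
 N\mu_N=z\mu_N'-N^{-1}\mu_N''-\sum_{i\ne j}\Delta_{ij}\,\mu(\{i,j\}^c).
\]
By \eqref{eq:small-deletions} and (D2), the last sum is
$(\beta g^2+o(1))\mu_N$.  Put $y=\mu_N'/(N\mu_N)$, so that
$\mu_N''/\mu_N=Ny'+N^2y^2$.  Dividing by $\mu_N$ gives
\begin{equation}\label{eq:riccati}
 N(y-g)(y-g^{-1})=N(y^2-zy+1)=-y'-\beta g^2+o(1).
\end{equation}
By \eqref{eq:small-deletions}, $y\to g$ locally uniformly, and hence
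$y'\to g'$.  Therefore $N(y-g)\to g(g'+\beta g^2)/(1-g^2)$.  By \eqref{eq:g},
this is the stated limit.
\end{proof}

\section{Cycle Expansion and Gaussian Limit}\label{app:cycles}

\subsection{An orthogonal expansion of the determinant}

A \emph{cycle of length $\ell\ge3$} is an undirected cycle on $\ell$ vertices
of the complete graph on $[N]$.  A \emph{cycle of length $2$} is a single edge
$e$.  Their weights are, respectively,
\[
 w(\gamma)=-2\prod_{e\in\gamma}H_e,\qquad w(e)=S_e-H_e^2.
\]
A \emph{configuration} $\cC$ is a set, possibly empty, of vertex-disjoint
cycles.  Write $V(\cC)$ for its vertex set, $|\cC|$ for its number of
vertices, and $w(\cC)=\prod_{\gamma\in\cC}w(\gamma)$.

Let $\chi(U)$ be the principal minor of $z-H$ indexed by $U$.  In its
permutation expansion, a fixed point contributes $z$, and every other cycle
contributes minus the product of the entries of $H$ along it.  Combine the two
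orientations of each cycle of length at least three.  Write the contribution
of each transposition as $-H_e^2=w(e)-S_e$, and expand.  The edges that carry
$-S_e$ form an arbitrary matching of the remaining vertices.  Hence
\begin{equation}\label{eq:expansion}
 \chi(U)=\sum_{\cC:\,V(\cC)\subset U}w(\cC)\,\mu(U\setminus V(\cC)).
\end{equation}

Two products of the form $\prod_{e\in E}h_e(H_e)$, with centered
square-integrable factors, are orthogonal unless their edge sets $E$ are
equal.  A configuration is determined by its edge set.  So \emph{the weights
$w(\cC)$ are orthogonal}, whatever the third moments of the entries.

Let $c_N=N\max S_{ij}$, which tends to one.  By (D1), there is a fixed integer
$\alpha\ge4$ such that $\E w(\gamma)^2\le\alpha(c_N/N)^\ell$ for every
$\ell\ge2$ and every cycle of length $\ell$.  Choosing orientations maps the
configurations with vertex set $T$ injectively to permutations of $T$.  For
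$|T|=k$, the sum of $\alpha^{\#\text{cycles}}$ over all these permutations is
$\alpha(\alpha+1)\cdots(\alpha+k-1)\le(k+1)^\alpha k!$.  Thus
\begin{equation}\label{eq:count}
 \sum_{\cC:\,V(\cC)=T}\E w(\cC)^2\le(k+1)^\alpha\,k!\,(c_N/N)^k.
\end{equation}

It will be enough to estimate second moments at single points.  Indeed, if
$r<r'<1$ and a random function $h$ is holomorphic near $K_{r'}$, including at
$\infty$, then Cauchy's formula in the variable $g$ gives
\begin{equation}\label{eq:cauchy}
 \E\sup_{K_r}|h|^2\le C_{r,r'}\sup_{z\in\partial K_{r'}}\E|h(z)|^2.
\end{equation}
Polynomials in $g$ are holomorphic there, and by Lemma~\ref{lem:tree} so is
any polynomial in $z$ of degree at most $N$ divided by $\mu_N$.

\begin{lemma}[Reduction to small configurations]\label{lem:tail}
Let $\Pi_{N,n}=\sum_{|\cC|\le n}w(\cC)g^{|\cC|}$.  For every $0<r<1$,
\[
 \lim_{n\to\infty}\limsup_{N\to\infty}\ \max_{I\subset[N],\,|I|\le1}\
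 \E\sup_{K_r}\Bigl|\frac{\chi(I^c)}{\mu_N}-g^{|I|}\Pi_{N,n}\Bigr|^2=0.
\]
\end{lemma}

\begin{proof}
Since $r$ is arbitrary, \eqref{eq:cauchy} reduces the claim to a bound at each
finite $z\in K_r$, uniform in $z$.  By \eqref{eq:expansion} and orthogonality,
the second moment is a sum over configurations.  We split it into three parts
and use \eqref{eq:count} in each.

The configurations with $|\cC|\le n$ that meet $I$ contribute $O_n(N^{-1})$.
Those with $|\cC|\le n$ that avoid $I$ contribute $o(1)$, because
$\sum_{|\cC|\le n}\E w(\cC)^2=O_n(1)$ and their coefficients tend to zero
uniformly by \eqref{eq:small-deletions}.  Those with $|\cC|>n$ contribute at
most
\[
 \sum_{k>n}\ \sum_{T\subset I^c,\,|T|=k}(k+1)^\alpha k!\,(c_N/N)^k\,
 \frac{|\mu(I^c\setminus T)|^2}{|\mu_N|^2}
 \le C\sup_{k>n}(k+1)^\alpha t^{-k/2}.
\]
Here we used \eqref{eq:large-deletions} with $U=I^c$, together with
$c_N\le\sqrt t$ and $|\mu(I^c)|\le C|\mu_N|$.  The last bound tends to zero as
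$n\to\infty$.
\end{proof}

\subsection{Cycle counts and Wick products}\label{subsec:wick}

For centered jointly Gaussian variables $\omega_1,\ldots,\omega_p$, the Wick
product $\wick{\omega_1\cdots\omega_p}$ is a polynomial in these variables and
depends linearly on each factor.  We use two standard identities
\cite[Chapter~3]{Janson}.  First, the expectation of a product of Wick
products is the sum, over all pairings of the factors with no pair inside a
single Wick product, of the product of the covariances of the pairs.  Second,
\begin{equation}\label{eq:wick-exp}
 \sum_{p\ge0}\frac{\wick{\omega^p}}{p!}
 =\exp\bigl(\omega-\tfrac12\E\omega^2\bigr).
\end{equation}

For a list $\bl=(\ell_1,\ldots,\ell_p)$ of integers at least two, put
$Z_\bl=\sum w(\gamma_1)\cdots w(\gamma_p)$.  The sum is over ordered tuples of
pairwise vertex-disjoint cycles with lengths $\ell_1,\ldots,\ell_p$.

\begin{lemma}[Limit of the cycle counts]\label{lem:wick}
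Jointly for any finite set of lists,
$Z_\bl\Rightarrow\wick{X_{\ell_1}\cdots X_{\ell_p}}$.
\end{lemma}

\begin{proof}
\emph{Step 1: truncation.}
Let $\one_e=\one_{\{|\xi_e|\le\log N\}}$.  In every weight, replace each edge
factor $h=H_e$ or $h=S_e-H_e^2$ by $h\one_e-\E[h\one_e]$.  The two kinds of
factor have $L^2$ norms $O(N^{-1/2})$ and $O(N^{-1})$.  By (D1), they change
in $L^2$ by $o(N^{-1/2})$ and $o(N^{-1})$, uniformly in $e$.  So for fixed
$k=|\cC|$, the weight $w(\cC)$ changes by $o(N^{-k/2})$.  These changes are
orthogonal, and there are $O(N^k)$ of them.  Hence each $Z_\bl$ changes by
$o(1)$ in $L^2$, and we may use the truncated weights for the rest of this
proof.  They satisfy
\begin{equation}\label{eq:truncated}
 |w(\gamma)|\le C_\ell(N^{-1/2}\log N)^\ell,\qquad
 \sum_{\gamma\text{ of length }\ell}\E w(\gamma)^2\longrightarrow\sigma_\ell^2.
\end{equation}
Indeed, there are $\binom N2$ edges, each with
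$\E w^2=(\kappa+2+o(1))N^{-2}$.  For $\ell\ge3$ there are
$(1+o(1))N^\ell/(2\ell)$ cycles, each with $\E w^2=(4+o(1))N^{-\ell}$.

\emph{Step 2: moments.}
Expand a joint moment $\E[Z_{\bl_1}\cdots Z_{\bl_q}]$ as a sum over tuples of
cycles, and let $\Lambda$ be their total length.  Each term is
$O(N^{-\Lambda/2}\log^\Lambda N)$.  It vanishes unless every edge that occurs
lies on at least two of the cycles.  In that case every vertex that occurs
also lies on at least two, so there are at most $\Lambda/2$ vertices.  The
tuples with fewer vertices contribute $O(N^{-1/2}\log^\Lambda N)$ in total.

If there are exactly $\Lambda/2$ vertices, each lies on exactly two of the
cycles.  These two have the same edges at that vertex, so they also share the
neighboring vertices.  By connectedness they coincide.  Thus the cycles are
equal in pairs, different pairs are vertex-disjoint, and no pair comes from a
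single factor $Z_{\bl_j}$.  Conversely, every such tuple occurs in the sum,
and its term is the product of $\E w(\gamma)^2$ over the pairs.  Dropping the
disjointness of different pairs changes the sum by $O(N^{-1})$.  By
\eqref{eq:truncated} and the pairing identity, all joint moments of the
$Z_\bl$ converge to those of the corresponding Wick products.

\emph{Step 3: convergence in law.}
For lists with one entry, the method of moments gives
$(Z_{(2)},\ldots,Z_{(n)})\Rightarrow(X_2,\ldots,X_n)$.  For a general list,
write $\wick{X_{\ell_1}\cdots X_{\ell_p}}=W(X_2,\ldots,X_n)$ with a polynomial
$W$.  Then $\E(Z_\bl-W(Z_{(2)},\ldots,Z_{(n)}))^2$ is a fixed linear
combination of joint moments.  By Step 2 it tends to its Gaussian value, which
is zero.  The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factors}(ii)]
For $k\le n$, the coefficient of $g^k$ in $\Pi_{N,n}$ is
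\[
 \sum_{p\ge0}\frac1{p!}\sum_{\ell_1+\cdots+\ell_p=k}Z_{(\ell_1,\ldots,\ell_p)}.
\]
By \eqref{eq:wick-exp} and multilinearity, the same expression with Wick
products in place of the $Z_\bl$ is the coefficient of $g^k$ in $F$.  So
Lemma~\ref{lem:wick} shows that, for fixed $n$, $\Pi_{N,n}$ converges in law
in $C(K_r)$ to the Taylor polynomial of $F$ of degree $n$ in $g$.  These
Taylor polynomials converge to $F$ uniformly on $K_r$, almost surely.
Lemma~\ref{lem:tail} with $I=\varnothing$ gives
$\lim_n\limsup_N\E\sup_{K_r}|F_N-\Pi_{N,n}|^2=0$.  These three facts imply
$F_N\Rightarrow F$ \cite[Theorem~3.2]{Billingsley}.
\end{proof}

\section{Mean Response and Full-Trace Completion}\label{app:mean}

\subsection{Confinement and deterministic insertions}

Let $\cR(z)=(z-H)^{-1}$, with $\cR(\infty)=0$.  By
Theorem~\ref{thm:factors}(ii), $\inf_{K_r}|F_N|$ converges in law to
$\inf_{K_r}|F|$, which is almost surely positive.  In particular, with
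probability $1-o(1)$ the matrix $H$ has no eigenvalue in $K_r$.  Applying this
also with some $r'\in(r,1)$, we obtain
\begin{equation}\label{eq:confinement}
 \sup_{K_r}|F_N|^{-1}=O_{\mathbb P}(1),\qquad
 \mathbb P\Bigl(\sup_{K_r}\norm\cR_\op\le C\Bigr)\longrightarrow1.
\end{equation}

\begin{lemma}[Deterministic insertions]\label{lem:insertion}
Let $B$ be a deterministic real symmetric matrix with
$\norm B_\HS+\sum_i|B_{ii}|=O(1)$.  Then
$\sup_{K_r}|\Tr B\cR-g\Tr B|\to0$ in probability.
\end{lemma}

\begin{proof}
By Cramer's rule,
\[
 F_N\cdot(\Tr B\cR-g\Tr B)
 =\sum_iB_{ii}\Bigl(\frac{\chi(\{i\}^c)}{\mu_N}-gF_N\Bigr)
 +\frac{2\Sigma}{\mu_N},\qquad
 \Sigma=\sum_{i<j}B_{ij}\adj(z-H)_{ij}.
\]
By \eqref{eq:confinement}, it suffices to show that the right side tends to
zero in probability, uniformly on $K_r$.  For the diagonal sum this follows
from Lemma~\ref{lem:tail}, since $\chi(\{i\}^c)/\mu_N$ and $gF_N$ are both
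approximated by $g\Pi_{N,n}$, uniformly in $i$.

To expand $\adj(z-H)_{ij}$, differentiate the permutation expansion of
$\det(z-H)$ in the single entry $(j,i)$.  The cycle through that entry becomes
a self-avoiding path $P$ from $i$ to $j$, and the other vertices contribute
$\chi(P^c)$.  With $H_P=\prod_{e\in P}H_e$, \eqref{eq:expansion} gives
\[
 \Sigma=\sum_{i<j}B_{ij}\sum_{P:\,i\to j}\ \sum_{\cC:\,V(\cC)\subset P^c}
 H_P\,w(\cC)\,\mu(P^c\setminus V(\cC)).
\]
For each term, let $T$ be the set of vertices of $P\cup\cC$ other than $i$ and
$j$, and let $k=|T|$.  Terms with different graphs $P\cup\cC$ are orthogonal.
A given graph arises from at most $k+1$ terms, because the term is determined
by the choice of the component $P$.  For fixed $i,j,T$, sum over the number
$p$ of interior vertices of $P$ and use \eqref{eq:count}:
\begin{align*}
 \sum_{P,\cC}\E\bigl[H_P^2w(\cC)^2\bigr]
 &\le\sum_{p=0}^k\frac{k!}{(k-p)!}\,(k+1)^\alpha(k-p)!\,(c_N/N)^{k+1}\\
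 &=(k+1)^{\alpha+1}k!\,(c_N/N)^{k+1}.
\end{align*}
Apply the Cauchy--Schwarz inequality to the terms with a common graph, and
then \eqref{eq:large-deletions} with $U=\{i,j\}^c$.  For finite $z\in K_r$,
\begin{align*}
 \E|\Sigma|^2
 &\le\sum_{i<j}B_{ij}^2\sum_{T\subset\{i,j\}^c}
 (k+1)^{\alpha+2}k!\,(c_N/N)^{k+1}\,|\mu(\{i,j\}^c\setminus T)|^2\\
 &\le\frac CN\sum_{i<j}B_{ij}^2\,|\mu(\{i,j\}^c)|^2
 \le\frac CN\norm B_\HS^2\,|\mu_N|^2.
\end{align*}
The last step uses \eqref{eq:small-deletions}.  Since $r$ is arbitrary,
\eqref{eq:cauchy} gives $\E\sup_{K_r}|\Sigma/\mu_N|^2=O(N^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factors}(iii)]
Let $B=A-\theta xx^\tp$.  By (D3), $\norm B_\HS\to0$ and
$B_{ii}=-\theta x_i^2$.  On the event in \eqref{eq:confinement} we have
$\sup_{K_r}\norm{\cR B}_\HS=o(1)$, and
\[
 Q_N=\det(I-\cR B-\theta\cR xx^\tp)
 =\det(I-\cR B)\,\bigl(1-\theta x^\tp(I-\cR B)^{-1}\cR x\bigr).
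\]
Now $\det(I-\cR B)=\exp(-\sum_{k\ge1}\Tr(\cR B)^k/k)$, and
$|\Tr(\cR B)^k|\le\norm{\cR B}_\HS^k$ for $k\ge2$.  Hence, uniformly on $K_r$,
\[
 Q_N=e^{-\Tr B\cR+o(1)}\bigl(1-\theta x^\tp\cR x+o(1)\bigr).
\]
Lemma~\ref{lem:insertion}, applied to $B$ and to $xx^\tp$, gives
$\Tr B\cR\to-\theta g$ and $x^\tp\cR x\to g$ in probability, uniformly on
$K_r$.
\end{proof}

\subsection{Bulk CLT and outlier contribution}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
By Lemma~\ref{lem:data}, Theorem~\ref{thm:factors} applies.  Choose $r$ so
that $\Gamma$ lies in the interior of $K_r$.  Parts (ii) and (iii) give
\[
 \Phi_N:=\frac{\det(z-M)}{\mu_N}\ \Longrightarrow\
 \Phi:=(1-\theta g)e^{\theta g}F
\]
in the closed subspace of $C(K_r)$ of functions holomorphic in the interior.
The functions with no zero on $\Gamma$ form an open subset of this space, and
it contains $\Phi$ almost surely.  So, with probability $1-o(1)$, no
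eigenvalue of $M$ lies on $\Gamma$, and the residue theorem gives
\[
 \mathcal L_M^\Gamma(\varphi)-N\int\varphi\,\dd\rho_\scal
 =\frac1{2\pi\ii}\oint_\Gamma\varphi
 \Bigl(\frac{\mu_N'}{\mu_N}-Ng+\frac{\Phi_N'}{\Phi_N}\Bigr)\dd z.
\]
The map $h\mapsto\oint_\Gamma\varphi\,h'/h\,\dd z$ is continuous on that open
subset.  By part (i) and \eqref{eq:F}, the right side therefore converges in
law, jointly for $\varphi=\varphi_1,\ldots,\varphi_k$, to
\[
 \frac1{2\pi\ii}\oint_\Gamma\varphi
 \Bigl\{X'+\frac{gg'}{1-g^2}-\beta gg'
 -g^3g'\Bigl(\frac2{1-g^2}+\kappa\Bigr)
 -\frac{\theta g'}{1-\theta g}+\theta g'\Bigr\}\dd z.
\]
Substitute $g=-m$ and use
\[
 \frac{gg'}{1-g^2}=gg'+\frac{g^3g'}{1-g^2},\qquad gg'=\frac{m^3}{1-m^2}.
\]
The expression in braces becomes $X'+\mathfrak b$, with $\mathfrak b$ as in
\eqref{eq:bias}.  This proves \eqref{eq:clt} with the centered Gaussian
variables $G_\varphi=\frac1{2\pi\ii}\oint_\Gamma\varphi X'\,\dd z$.  Their
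covariance is $\mathcal V_\kappa^\Gamma$, because
\[
 \E X'(z_1)X'(z_2)
 =g'(z_1)g'(z_2)\sum_{\ell\ge2}\ell^2\sigma_\ell^2
 \bigl(g(z_1)g(z_2)\bigr)^{\ell-1}
 =\mathcal K(z_1,z_2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:full}]
Take $r$ so close to one that $\mathbb C\setminus K_r\subset D_\Gamma$ and, if
$|\theta|>1$, so that $r>1/|\theta|$.  On the event in
\eqref{eq:confinement}, $Q_N$ is holomorphic near $K_r$.  Its zeros in $K_r$
are the eigenvalues of $M$ in $K_r$, with multiplicity.  Apply
Theorem~\ref{thm:factors}(iii) and Rouch\'e's theorem on the disk $|g|\le r$.

If $|\theta|\le1$, the limit $(1-\theta g)e^{\theta g}$ has no zero there.  So
with probability $1-o(1)$ all eigenvalues lie in $D_\Gamma$.  If $|\theta|>1$,
the limit has one simple zero, at $z=\rho_\theta$.  So with probability
$1-o(1)$ exactly one eigenvalue lies in $K_r$, and by uniform convergence it
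tends to $\rho_\theta\notin\overline{D_\Gamma}$ in probability.  Hence
\[
 \Tr\varphi_j(M)
 =\mathcal L_M^\Gamma(\varphi_j)+\varphi_j(\rho_\theta)+o_{\mathbb P}(1),
\]
and Theorem~\ref{thm:bulk} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:balance}]
The two preceding proofs use the hypotheses only through (D1)--(D3).
Lemma~\ref{lem:data} supplies these under \eqref{eq:tau}, with the stated
value of $\beta$.
\end{proof}

\end{document}
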